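\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\wass}{\mathscr{W}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
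\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sums mixing exponential and rational functions modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Exponential sums modulo a prime~$p$ whose phase involves both a rational
  function of~$n$ and an exponential~$g^n$ are out of reach of the completion
  method when $g$ is a primitive root, even if $n$ runs from $1$ to~$p$. We
  obtain power savings, for every $p$ and every~$g$, in two settings. We
  first show that an irreducible trace function which is not a polynomial
  phase is orthogonal to linear recurrence sequences on all intervals of
  length $p^{1/2+\varepsilon}$; this covers the phases $R(n)+ag^n$ for all
  rational functions $R$ which are not polynomials. We then treat the phases
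  $ag^n/n^d$ on all intervals of length $p^{3/4+\varepsilon}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Hybrid exponential sums}

\subsection{Introduction}

Two classical families of sequences modulo a prime~$p$ are known to be
equidistributed in a strong sense. Write $e(z)=e^{2i\pi z}$ and
$e_p(z)=e(z/p)$, and let $I$ be an interval of $N\leq p$ integers. If $R$ is a
non-constant rational function of bounded degree, then Weil's bound and
completion give
\[
  \sum_{n\in I}e_p(R(n))\ll p^{1/2}\log p
\]
(poles are always omitted from such sums). If $g\in\Ff_p^{\times}$ has order
at least~$N$ and $a\neq 0$, then Korobov~\cite{korobov} showed that
\begin{equation}\label{eq-korobov}
  \sum_{n\in I}e_p(ag^n)\ll p^{1/2}\log p,
\end{equation}
and sum-product methods~\cite{bgk} now reach much shorter intervals.

The situation changes when both kinds of functions occur in the same phase.
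The basic examples are
\begin{equation}\label{eq-hybrid}
  \sum_{n\in I}e_p\bigl(R(n)+ag^n\bigr),\quad\quad
  \sum_{n\in I}e_p\Bigl(\frac{ag^n}{n}\Bigr).
\end{equation}
Hybrid sums of this kind were studied by Shparlinski~\cite{shparlinski}. The
second one is related to the fractional parts of $g^m/m$, investigated by
Cilleruelo, Kumchev, Luca, Ru\'e and Shparlinski~\cite{cklrs}: if $m=pn$ with
$p\nmid n$, then the factor at~$p$ of $e(g^m/m)$ given by the Chinese
Remainder Theorem is $e_p(g^n/n)$.

The difficulty is that $n$ enters both through its class modulo~$p$ and through
its class modulo $p-1$. If $g$ is a primitive root, the summands
in~(\ref{eq-hybrid}) have period $p(p-1)$, and completion gives $O(p\log p)$,
which is worse than trivial for all $N\leq p$. A polynomial $R$ can be removed
by differencing, but differencing only increases the number of poles of any
other rational function. To our knowledge, for a given primitive root and
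$N\leq p$, no non-trivial bound was known for the second sum, nor for the
first one with a general~$R$. We prove that both exhibit cancellation.

\begin{theorem}\label{th-intro}
  Let $p$ be a prime, let $a$, $g\in\Ff_p^{\times}$, and let $I$ be an
  interval of $N\leq p$ integers.

  \emph{(1)} If $R\in\Ff_p(X)$ is not a polynomial, then
  \[
    \sum_{n\in I}e_p\bigl(R(n)+ag^n\bigr)\ll N^{3/4}p^{1/8}(\log p)^2,
  \]
  where the implied constant depends only on the degree of~$R$.

  \emph{(2)} For every $\varepsilon>0$ there exists $\delta>0$ such that, for
  $d\geq 1$ and $N\geq p^{3/4+\varepsilon}$, we have
  \[
    \sum_{n\in I}e_p\Bigl(\frac{ag^n}{n^d}\Bigr)\ll_{d,\varepsilon}Np^{-\delta}.
  \]
  For $N=p$, this sum is $O_d(p^{87/88}(\log p)^2)$.
\end{theorem}

There is no condition on the order of~$g$, and no average over $p$, $g$
or~$a$.

\subsection{Trace functions and recurrent phases}

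The first part of Theorem~\ref{th-intro} is a special case of an orthogonality
property between two large classes of functions, which we now define.

Fix a prime $\ell\neq p$ and identify $\overline{\mathbf{Q}}_{\ell}$ with the
complex numbers. By an \emph{irreducible sheaf} modulo~$p$ we mean a middle
extension $\ell$-adic sheaf $\sF$ on $\Aa^1/\Ff_p$ which is geometrically
irreducible and pure of weight~$0$. Its \emph{conductor} is the sum of its
rank, of the number of its singularities in $\Pp^1(\overline{\Ff}_p)$, and of
its Swan conductors. Its trace function $K$ is bounded by the rank, and is
viewed as a $p$-periodic function on~$\Zz$. We write $\sL_{\psi(f)}$ for the
Artin--Schreier sheaf with trace function $e_p(f(x))$, and we say that $\sF$ is
\emph{polynomial} if it is geometrically isomorphic to $\sL_{\psi(P)}$ for some
polynomial~$P$.

A sheaf with a singularity in $\Aa^1$ is not polynomial. This is the case for
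$e_p(R(x))$ when $R$ has degree $<p$ and is not a polynomial, for $\chi(f(x))$
when $\chi$ is a non-trivial multiplicative character and $f$ has a simple
root, and for the Kloosterman sums
\[
  \Kl_2(x;p)=\frac{1}{\sqrt{p}}\sum_{y\in\Ff_p^{\times}}e_p(xy+1/y).
\]

We call a function $\varphi\colon\Zz\to\mathbf{S}^1$ a \emph{recurrent phase of
size at most $M$} if its translates $n\mapsto\varphi(n+x)$, for $x\in\Zz$,
generate a group of order at most $M$ under pointwise multiplication.

\begin{example}\label{ex-phases}
  Let $(u_n)_{n\in\Zz}$ be a sequence in $\Zz/m\Zz$ such that
  \[
    u_{n+s}=a_1u_{n+s-1}+\cdots+a_su_n,
  \]
  with $a_s$ invertible. The solutions of this recurrence form a
  translation-invariant group of order $m^s$, so $e(u_n/m)$ is a recurrent
  phase of size at most $m^s$. The modulus $m$ need not be related to~$p$. In
  particular, $e_p(ag^n)$ has size at most $p$, and $e_p(P(n))$ has size at
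  most $p^{\deg(P)+1}$ for any polynomial~$P$.
\end{example}

\subsection{Outline of the paper and further questions}

Section~\ref{sec-example} presents the mechanism of the first proof in a case
free of technicalities. In Section~\ref{sec-trace}, we bound the correlation of
the trace function of any non-polynomial irreducible sheaf with any recurrent
phase. We also give an analogue for sparse polynomials of arbitrary degree, and
deduce a joint equidistribution statement. Section~\ref{sec-quotient}, which
does not depend on the previous ones, deals with the phases $ag^n/n^d$.

The following questions are not answered here.
\begin{enumerate}
\item Is there cancellation in the sum of $e_p(R(n)g^n)$ over $n\leq p$ when
  $R$ has several poles, or in the sum of $\chi(g^n+n)$?
\item Can the exponent $3/4$ in Theorem~\ref{th-intro} be lowered to $1/2$ for
  all~$g$?
\item Is the sequence $2^m/m$ equidistributed modulo~$1$? Our estimates only
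  concern one prime factor of $m$ at a time.
\end{enumerate}

\section{A simple example}\label{sec-example}

Let $\chi$ be the Legendre symbol modulo an odd prime $p$, and let $m$ be
coprime to $p-1$. For $a$ and $t$ in~$\Ff_p$, put
\[
  S(a,t)=\sum_{x\in\Ff_p^{\times}}\chi(tx+1)e_p(ax^m).
\]
Weil's bound says nothing about $S(1,1)$ once $m>\sqrt{p}$. However, we have
$S(u^m,u)=S(1,1)$ for all $u\neq 0$, and hence
\[
  (p-1)|S(1,1)|^4\leq\sum_{a,t}|S(a,t)|^4
  =p\sum_{x_1^m+x_2^m=x_3^m+x_4^m}\ \sum_{t\in\Ff_p}
  \chi\Bigl(\prod_{i=1}^4(tx_i+1)\Bigr).
\]
The outer sum has at most $p^3$ terms. The inner sum no longer involves~$m$,
and has modulus at most $3\sqrt{p}$ unless the $x_i$ are equal in pairs, which
happens for at most $3p^2$ quadruples. It follows that $S(1,1)\ll p^{7/8}$,
uniformly in~$m$.

The two factors play different roles. The dilates of $e_p(x^m)$ lie in a small
group, so that many products of them are trivial. Products of dilates of
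$\chi(x+1)$ oscillate unless they are trivial for an obvious reason.

\section{Orthogonality to recurrent phases}\label{sec-trace}

\subsection{Statement of the result}

\begin{theorem}\label{th-additive}
  Let $\sF$ be an irreducible sheaf modulo~$p$ of conductor at most~$c$ which
  is not polynomial, and let $K$ be its trace function. Let $\varphi$ be a
  recurrent phase of size at most~$M$. For any integer $k\geq 1$ and any
  interval $I$ of $N\leq p$ integers, we have
  \[
    \sum_{n\in I}K(n)\varphi(n)\ll_{k,c}
    N\Bigl(\frac{\sqrt{p}}{N}+\frac{M}{N^k}\Bigr)^{1/(2k)}(\log p)^2.
  \]
  If $\sF$ has a singularity in $\Aa^1$, the implied constant is $O_k(c^5)$.
\end{theorem}

Thus there is a power saving as soon as $N\geq p^{1/2+\varepsilon}$ and $M$ is
bounded by a fixed power of~$p$. By Example~\ref{ex-phases}, polynomial sheaves
have to be excluded. Theorem~\ref{th-intro},~(1) is the case $M=p$ and $k=2$,
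since it is trivial for $N<\sqrt{p}$.

\begin{example}
  Let $g$ be a primitive root, and let $\ind(y)\in\{1,\ldots,p-1\}$ be the
  discrete logarithm of $y$ to the base~$g$. The theorem bounds the Fourier
  coefficients of $y\mapsto K(\ind(y))$, so that by completion
  \[
    \sum_{y\in J}K(\ind(y))\ll_c p^{7/8}(\log p)^3
  \]
  for any interval $J\subset[1,p-1]$. For instance, if
  $|J|\geq p^{7/8+\varepsilon}$, then asymptotically half of the discrete
  logarithms of the elements of $J$ are squares modulo~$p$.
\end{example}

The same method works on the multiplicative group.

\begin{theorem}\label{th-sparse}
  Let $K$ be the trace function of an irreducible sheaf modulo~$p$ of conductor
  at most~$c$ with a singularity in $\Gg_m$. If $f\in\Ff_p[X]$ is a sum of at
  most $s$ monomials, of any degrees, then
  \[
    \sum_{x\in\Ff_p^{\times}}K(x)e_p(f(x))\ll_{s,c}p^{1-1/(4s+4)}.
  \]
\end{theorem}

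\begin{remark}
  Bounding one sum by a moment in which it is repeated many times is an idea
  of Mordell~\cite{mordell}. Correlations with polynomial phases were estimated
  by Fouvry, Kowalski and Michel~\cite{gowers} for trace functions, and by
  Heath-Brown and Pierce~\cite{hbp}, in shorter ranges, for Dirichlet
  characters. When $K$ is a Dirichlet character, multiplicativity also gives
  access to bilinear forms (see~\cite{os} for elliptic curves). Finally, the
  case of the Legendre symbol and of recurrences modulo a small prime is
  related to recent lower bounds for matrix rigidity, due to
  Alman~\cite{alman} for the Walsh--Hadamard matrix and extended to Paley
  matrices in~\cite{charrigid}.
\end{remark}

\subsection{Sums of products}

We need the following consequence of the Riemann Hypothesis over finite fields.
Estimates of this type are discussed systematically in~\cite{products}; we give
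a proof because we make no assumption on the monodromy group.

\begin{lemma}\label{lm-products}
  Let $\sF$ and $K$ be as in Theorem~\ref{th-additive}. If $\sF$ is lisse
  on~$\Aa^1$, assume that $p$ is large enough in terms of~$c$. There exists a
  set $\sD=-\sD\subset\Ff_p$, with $0\in\sD$ and $|\sD|\leq c^4$, with the
  following property. Let $t_1$, \ldots, $t_{2k}\in\Ff_p$, and suppose that
  there is an index $i$ such that $t_i-t_j\notin\sD$ for all $j\neq i$. Then
  \[
    \sum_{y\in\Ff_p}e_p(by)\prod_{j=1}^{k}K(y+t_j)\overline{K(y+t_{k+j})}
    \ll_k c^{2k+1}\sqrt{p}
  \]
  for all $b\in\Ff_p$. If $\sF$ has a singularity in $\Aa^1$, one can take
  $|\sD|\leq c^2$.
\end{lemma}

\begin{proof}
  Let $\sF_j$ be the translate $[+t_j]^*\sF$ for $j\leq k$, and the dual of
  this translate for $j>k$. Let $\Omega\subset\Aa^1$ be the open set where all
  of them are lisse, and let
  \[
    \sG=\sL_{\psi(bX)}\otimes\sF_1\otimes\cdots\otimes\sF_{2k}.
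  \]
  On $\Omega(\Ff_p)$, the summand is the trace function of~$\sG$. The other
  points, at most $2kc$ in number, contribute $O_k(c^{2k+1})$. The rank of
  $\sG$ is at most $c^{2k}$, and its slopes at a point are bounded by the
  largest slope of a factor there. By the Euler--Poincar\'e formula, its Euler
  characteristic on $\Omega$ is therefore $O_k(c^{2k+1})$. It is pure of
  weight~$0$, hence geometrically semisimple. By the trace formula and
  Deligne's theorem~\cite{weil2}, it is then enough to prove that $\sG$ has no
  non-zero vector invariant under the geometric fundamental group $\pi$
  of~$\Omega$.

  Suppose that the set $Z$ of singularities of $\sF$ in
  $\Aa^1(\overline{\Ff}_p)$ is not empty, and put $\sD=(Z-Z)\cap\Ff_p$. Let
  $z\in Z$. By the assumption on $t_i$, the sheaf $\sF_i$ is the only factor of
  $\sG$ ramified at $z-t_i$. Let $\pi'$ be the closed normal subgroup of $\pi$
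  generated by an inertia group at this point. It acts trivially on all the
  other factors. Its invariants in $\sF_i$ form a proper subrepresentation
  of~$\pi$, which is zero by irreducibility. So $\sG$ has no non-zero
  $\pi'$-invariant vector.

  The case where $Z$ is empty is not needed for Theorem~\ref{th-intro}, and is
  treated in the Appendix.
\end{proof}

\subsection{Proofs of Theorems~\ref{th-additive} and~\ref{th-sparse}}

\begin{proof}[Proof of Theorem~\ref{th-additive}]
  If $\sF$ is lisse on $\Aa^1$, we may assume that $p$ is large in terms
  of~$c$. Let $\sD$ be given by Lemma~\ref{lm-products}, and let $S$ be the sum
  to be estimated. Put $X=\{0,\ldots,N-1\}$ and $Y=I-X$, which is an interval
  of fewer than $2N$ integers. We have
  \[
    NS=\sum_{y\in Y}\sum_{x\in X}\mathbf{1}_I(x+y)K(x+y)\varphi(x+y).
  \]
  The Fourier transform of $\mathbf{1}_I$ has norm $O(\log p)$ in
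  $L^1(\Rr/\Zz)$. Hence there exists $\theta\in\Rr$ such that
  \begin{equation}\label{eq-separate}
    N|S|\ll(\log p)\sum_{y\in Y}|A(y)|,\quad\quad
    A(y)=\sum_{x\in X}e(\theta x)K(x+y)\varphi(x+y).
  \end{equation}

  For $\bx=(x_1,\ldots,x_k)\in X^k$, write
  \[
    K_{\bx}(y)=\prod_{i=1}^k e(\theta x_i)K(x_i+y),\quad\quad
    \varphi_{\bx}(y)=\prod_{i=1}^k\varphi(x_i+y).
  \]
  Say that $\bx$ is \emph{separated} if $x_i-x_j\notin\sD+\sD$ modulo~$p$ for
  all $i\neq j$. The elements of $X$ are distinct modulo~$p$, so at most
  $k^2|\sD|^2N^{k-1}$ tuples are not separated. Thus
  \begin{equation}\label{eq-power}
    A(y)^k=B(y)+O_k\bigl(c^k|\sD|^2N^{k-1}\bigr),\quad\quad
    B(y)=\sum_{\bx\text{ separated}}K_{\bx}(y)\varphi_{\bx}(y).
  \end{equation}

  We claim that if $\bx$ is separated, then
  \begin{equation}\label{eq-orthogonal}
    \sum_{y\in Y}K_{\bx}(y)\overline{K_{\bx'}(y)}\ll_k c^{2k+1}\sqrt{p}\log p
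  \end{equation}
  for all $\bx'\in X^k$, with at most $k!\,|\sD|^k$ exceptions. By completion
  and Lemma~\ref{lm-products}, the bound holds unless for each $i$ there is an
  index $j(i)$ with $x'_{j(i)}\in x_i+\sD$. In that case, since $\bx$ is
  separated, the map $i\mapsto j(i)$ is injective, hence a permutation. This
  proves the claim.

  The functions $\varphi_{\bx}$ belong to a group of order at most~$M$. We can
  therefore partition the separated tuples into at most $M$ non-empty classes
  $C$, such that the function $\varphi_{\bx}$ depends only on the class
  of~$\bx$. Since $|\varphi_{\bx}|=1$ and $\sum|C|\leq N^k$, the
  Cauchy--Schwarz inequality gives
  \[
    |B(y)|^2\leq\Bigl(\sum_C\Bigl|\sum_{\bx\in C}K_{\bx}(y)\Bigr|\Bigr)^2
    \leq N^k\sum_C\frac{1}{|C|}\Bigl|\sum_{\bx\in C}K_{\bx}(y)\Bigr|^2.
  \]
  The weights $1/|C|$ make it unnecessary to know anything about the sizes of
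  the classes. We sum over $y$ and expand the square, using the trivial bound
  $2Nc^{2k}$ for the exceptions to~(\ref{eq-orthogonal}). This yields
  \begin{align*}
    \sum_{y\in Y}|B(y)|^2
    &\ll_k N^k\sum_C\Bigl(|C|\,c^{2k+1}\sqrt{p}\log p+|\sD|^kc^{2k}N\Bigr)\\
    &\leq c^{2k+1}N^{2k}\sqrt{p}\log p+|\sD|^kc^{2k}MN^{k+1}.
  \end{align*}
  Together with~(\ref{eq-power}), we get
  \[
    \frac{1}{N^{2k+1}}\sum_{y\in Y}|A(y)|^{2k}\ll_k
    c^{2k}\Bigl(\frac{c\sqrt{p}\log p}{N}+\frac{|\sD|^kM}{N^k}
    +\frac{|\sD|^4}{N^2}\Bigr).
  \]
  The theorem follows from~(\ref{eq-separate}) and H\"older's inequality. If
  $|\sD|\leq c^2$, then the power of $c$ in the last display is at most
  $c^{10k}$, which gives the final assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sparse}]
  Let $Z$ be the set of singularities of the sheaf in
  $\Gg_m(\overline{\Ff}_p)$, and let $\sD$ be the set of elements of
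  $\Ff_p^{\times}$ which are quotients of two elements of~$Z$. Let $t_1$,
  \ldots, $t_{2k}\in\Ff_p^{\times}$, with $t_i/t_j\notin\sD$ for some $i$ and
  all $j\neq i$. For $z\in Z$, only the $i$-th of the dilates of the sheaf by
  the $t_j$ is ramified at $z/t_i$. So the proof of Lemma~\ref{lm-products}
  gives
  \[
    \sum_{y\in\Ff_p^{\times}}\prod_{j=1}^kK(t_jy)\overline{K(t_{k+j}y)}
    \ll_{k,c}\sqrt{p}.
  \]
  Take $X=Y=\Ff_p^{\times}$ and $A(y)=\sum_{x\in X}K(xy)e_p(f(xy))$, which is
  equal, for every $y$, to the sum $S$ in the statement. The functions
  $y\mapsto e_p(f(xy))$ lie in a group of order at most $p^s$. The argument
  from~(\ref{eq-power}) onwards, written multiplicatively, now shows that
  \[
    S\ll_{k,c}p\,(p^{-1/2}+p^{s-k})^{1/(2k)},
  \]
  and we take $k=s+1$.
\end{proof}

\subsection{Quantitative equidistribution}

The polynomial dependence on the conductor leads to rates of equidistribution.
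We give one example, in terms of the Wasserstein distance
$\wass_1(\mu,\nu)$, which is the supremum of $|\int u\,d\mu-\int u\,d\nu|$ over
real $1$-Lipschitz functions~$u$.

\begin{corollary}
  Let $g$ be a primitive root modulo~$p$, and let $I\subset[1,p-1]$ be an
  interval of $N\geq\sqrt{p}$ integers. Let $\mu$ be the average of the Dirac
  masses at the points
  \[
    \Bigl(\Kl_2(n;p),\frac{\bar{n}}{p},\frac{g^n}{p}\Bigr)
    \in[-2,2]\times(\Rr/\Zz)^2,\quad\quad n\in I,
  \]
  where $n\bar{n}\equiv 1\bmod p$. Let $\nu$ be the product of the Sato--Tate
  and Lebesgue measures. Then
  \[
    \wass_1(\mu,\nu)\ll(\sqrt{p}/N)^{1/30}(\log p)^2.
  \]
\end{corollary}

\begin{proof}
  Put $\eta=\sqrt{p}/N$; we may assume that $p$ is large. The measure $\mu$
  lifts, through the trace, to a conjugacy-invariant probability measure
  $\widetilde{\mu}$ on the group $\SU_2\times(\Rr/\Zz)^2$, and $\nu$ lifts to
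  the Haar measure~$\widetilde{\nu}$. Since the trace is Lipschitz, it suffices
  to bound the distance between the lifts. We use Borda's
  inequality~\cite{borda}, in the form given by Kowalski and
  Untrau~\cite[\S 4.1]{ku}: for $L\geq 1$, we have
  \[
    \wass_1(\widetilde{\mu},\widetilde{\nu})\ll\frac{1}{L}
    +\Bigl(\sum_{0<\|\lambda\|\leq L}\frac{1}{\kappa(\lambda)}
    \Bigl|\int\chi_{\lambda}\,d\widetilde{\mu}\Bigr|^2\Bigr)^{1/2},
  \]
  where $\chi_{\lambda}$ is the irreducible character with highest weight
  $\lambda$ and $\kappa(\lambda)\gg 1$ is its Laplace eigenvalue.

  There are $O(L^3)$ weights $\lambda=(j,h_1,h_2)$ in this sum. Let
  $\mathscr{K}$ be the Kloosterman sheaf of rank~$2$. Up to sign, the integral
  is the average over $I$ of $K(n)e_p(h_2g^n)$, where $K$ is the trace function
  of $\Sym^j(\mathscr{K})\otimes\sL_{\psi(h_1/X)}$. By work of
  Katz~\cite{gkm}, the sheaf $\mathscr{K}$ has geometric monodromy group
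  $\SL_2$, non-trivial unipotent monodromy at~$0$ and slopes $1/2$ at infinity.
  Hence, if $(j,h_1)\neq(0,0)$, our sheaf is irreducible, singular at~$0$ and
  of conductor $O(L)$. Theorem~\ref{th-additive} with $k=2$ then bounds the
  integral by $O(L^5\eta^{1/4}(\log p)^2)$. If $(j,h_1)=(0,0)$, the same bound
  follows from~(\ref{eq-korobov}). Therefore
  \[
    \wass_1(\widetilde{\mu},\widetilde{\nu})\ll
    L^{-1}+L^{13/2}\eta^{1/4}(\log p)^2,
  \]
  and we choose $L=\eta^{-1/30}$.
\end{proof}

\section{Exponentials divided by powers}\label{sec-quotient}

\subsection{Statement of the result}

The function $e_p(ag^n/n^d)$ does not come as the product of a trace function
and a recurrent phase, and requires another approach.

\begin{theorem}\label{th-quotient}
  Let $d\geq 1$ and $k\geq 1$ be integers. For any prime $p$, any $a$,
  $g\in\Ff_p^{\times}$ and any interval $I$ of $N\leq p$ integers, we have
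  \[
    \sum_{n\in I}e_p\Bigl(\frac{ag^n}{n^d}\Bigr)\ll_{d,k}
    N\Bigl(\frac{p^{3/2+3/(2k+1)}}{N^2}\Bigr)^{1/(4k)}(\log p)^2.
  \]
\end{theorem}

Theorem~\ref{th-intro},~(2) follows by taking $k$ large in terms of
$\varepsilon$, and $k=5$ when $N=p$. In this section, all implied constants may
depend on $d$ and~$k$.

We use shifts by products, in the manner of Burgess~\cite{burgess},
Friedlander and Iwaniec~\cite{fi}, and Fouvry and Michel~\cite{fm}. On a
progression $n=x+uv$, the phase becomes
\begin{equation}\label{eq-window}
  \frac{ag^{x+uv}}{(x+uv)^d}=\frac{bh^v}{(r+v)^d},\quad\quad
  (b,h,r)=z(x,u)=\Bigl(\frac{ag^x}{u^d},\ g^u,\ \frac{x}{u}\Bigr).
\end{equation}
As a function of $v$, it depends on only three elements of $\Ff_p$, whereas
there are almost $N^2$ pairs $(x,u)$. Square-root cancellation in all three
variables will thus be enough when $N^2$ is a little larger than $p^{3/2}$.

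This cancellation depends on the absolute irreducibility of certain curves
modulo~$p$. The shifts $v$ occur as exponents in their equations, so these
curves do not form an algebraic family, and their degrees are powers of~$p$. We
force them to be irreducible by drawing the shifts from two separate sets,
namely
\[
  \sV_1=\{dj\,\mid\,0\leq j<V\},\quad\quad
  \sV_2=\{dj+1\,\mid\,V\leq j<2V\},
\]
where $V\geq 1$ is an integer. Both are contained in $[0,2dV]$. For
$v\in\sV_1$ and $v'\in\sV_2$, the difference $v'-v$ is positive and coprime
to~$d$.

\subsection{The complete sums}

\begin{lemma}\label{lm-irreducible}
  Let $s\geq 2$, and let $w_1<\cdots<w_s$ be integers, distinct modulo~$p$,
  such that $D=w_s-w_1$ is coprime to~$d$. Let $n_1$, \ldots,
  $n_s\in\Ff_p^{\times}$. Then the polynomial
  \[
    F(H,Y)=\sum_{i=1}^sn_iH^{w_i-w_1}\prod_{j\neq i}(Y+w_j)^d
  \]
  is irreducible in $\overline{\Ff}_p[H,Y]$.
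\end{lemma}

\begin{proof}
  View $F$ as a polynomial of degree $D$ in $H$ over $\overline{\Ff}_p(Y)$, and
  consider the valuation at $Y=-w_s$. The leading coefficient has
  valuation~$0$. All the other non-zero coefficients, including the constant
  one, have valuation~$d$. The Newton polygon is thus a single segment, and
  every root has valuation $d/D$. Since $d$ and $D$ are coprime, a root
  generates an extension with ramification index at least~$D$. So $F$ is
  irreducible over $\overline{\Ff}_p(Y)$. Its coefficients have no common zero,
  and Gauss's Lemma concludes the proof.
\end{proof}

For $z=(b,h,r)\in\Ff_p^{\times}\times\Ff_p^{\times}\times\Ff_p$ and complex
numbers $\alpha_v$ with $|\alpha_v|\leq 1$, put
\[
  W_i(z)=\sum_{\substack{v\in\sV_i\\ r+v\neq 0}}\alpha_v\,
  e_p\Bigl(\frac{bh^v}{(r+v)^d}\Bigr),\quad\quad i=1,2.
\]

\begin{proposition}\label{pr-moment}
  If $p>\max(k,2dV)$, then
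  \[
    \sum_z|W_1(z)W_2(z)|^{2k}\ll p^3V^{2k}+p^2V^{3k}+p^{3/2}V^{4k+1}.
  \]
\end{proposition}

\begin{proof}
  Expanding the power gives a sum over $\bv\in\sV_1^{2k}\times\sV_2^{2k}$,
  where in each of the two factors $k$ entries carry the sign $+$ and $k$
  entries the sign~$-$. Let $n_v$ be the number of occurrences of $v$ in $\bv$,
  counted with signs. We have $|n_v|\leq k<p$. Put
  \[
    Q(h,r)=\sum_v\frac{n_vh^v}{(r+v)^d}.
  \]
  The moment is at most $\sum_{\bv}|\Sigma(\bv)|$, where $\Sigma(\bv)$ is the
  sum of $e_p(bQ(h,r))$ over $b$ and $h$ in $\Ff_p^{\times}$ and over those
  $r\in\Ff_p$ such that $-r$ is not an entry of $\bv$ modulo~$p$. If $Z(\bv)$
  is the number of these pairs $(h,r)$ with $Q(h,r)=0$, then summing over $b$
  gives
  \begin{equation}\label{eq-count}
    \Sigma(\bv)=p\bigl(Z(\bv)-p\bigr)+O(p).
  \end{equation}
  We distinguish three cases, according to the support of $v\mapsto n_v$.

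  The support is empty for $O(V^{2k})$ tuples. For these we use
  $|\Sigma(\bv)|\leq p^3$.

  It is non-empty and contained in one of the sets $\sV_i$ for $O(V^{3k})$
  tuples. For each $h\neq 0$, the rational function $r\mapsto Q(h,r)$ then has
  a pole and has bounded degree, so it has $O(1)$ zeros. Hence
  $\Sigma(\bv)\ll p^2$.

  For the remaining tuples, at most $V^{4k}$ in number, the support
  $w_1<\cdots<w_s$ satisfies $w_1\in\sV_1$ and $w_s\in\sV_2$. Then
  Lemma~\ref{lm-irreducible} applies, and for the pairs $(h,r)$ under
  consideration the equation $Q=0$ is equivalent to $F=0$. The closure $C$ of
  the curve $F=0$ in $\Pp^1\times\Pp^1$ is absolutely irreducible, of bidegree
  $(D,D')$ with $1\leq D\leq 2dV$ and $1\leq D'\leq 4kd$. Its arithmetic genus
  is $\gamma=(D-1)(D'-1)\ll V$. Weil's bound, in the form valid for singular
  curves~\cite{ap}, states that
  \[
    \bigl||C(\Ff_p)|-(p+1)\bigr|\leq 2\gamma\sqrt{p}.
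  \]
  The points of $C(\Ff_p)$ which are not counted by $Z(\bv)$ lie on $O(1)$
  fibers of the two projections, and each fiber meets $C$ in $O(V)$ points. So
  $Z(\bv)=p+O(V\sqrt{p})$, and $\Sigma(\bv)\ll Vp^{3/2}$ by~(\ref{eq-count}).
\end{proof}

\subsection{Counting coincidences}

If $g$ is a primitive root, then $z(x,u)$ essentially determines $u$, and
then~$x$. The next lemma is a substitute for this fact which holds for all~$g$.

\begin{lemma}\label{lm-energy}
  Let $2\leq U\leq L\leq p$, and let $J$ be an interval of $L$ integers. Let
  $\rho(z)$ be the number of pairs $(x,u)$ with $x\in J$, $0<|u|<U$ and
  $z(x,u)=z$. Then
  \[
    \sum_z\rho(z)^2\ll LU\log p.
  \]
\end{lemma}

\begin{proof}
  Let $T$ be the order of~$g$. Suppose that $z(x,u)=z(x',u')$, and put
  $\lambda=u'/u\in\Ff_p^{\times}$. By~(\ref{eq-window}), we have
  \[
    u'\equiv u\bmod T,\quad\quad x'\equiv\lambda x\bmod p,\quad\quad
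    g^{x'-x}=\lambda^d.
  \]
  In particular $\lambda^{dT}=1$, which leaves at most $dT$ values
  of~$\lambda$. For each of them, the lattice
  \[
    \Lambda_{\lambda}=\{(y,y')\in\Zz^2\,\mid\,
    y'\equiv\lambda y\bmod p,\quad y'\equiv y\bmod T\}
  \]
  has covolume $pT$. It contains $(u,u')$, and the possible pairs $(x,x')$ lie
  in a single coset of it. Let $A_{\lambda}$ be the number of points of
  $\Lambda_{\lambda}$ in the square $|y|,|y'|<L$, and let $B_{\lambda}$ be the
  number of those with $0<|y|,|y'|<U$. It follows that
  \[
    \sum_z\rho(z)^2\leq\sum_{\lambda}A_{\lambda}B_{\lambda}.
  \]

  If the points counted by $A_{\lambda}$ are not collinear, then Pick's formula
  for their convex hull gives $A_{\lambda}\ll L^2/(pT)$. We always have
  $B_{\lambda}\leq 4U$, since $y$ determines $y'$ modulo~$p$. These values of
  $\lambda$ contribute $O(UL^2/p)=O(LU)$.

  Suppose that these points are collinear and that $B_{\lambda}>0$. They are
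  then integral multiples of a vector $(y,y')\in\Lambda_{\lambda}$ with
  $y\neq 0$ and $m=\max(|y|,|y'|)<U$, and we have
  $A_{\lambda}B_{\lambda}\leq 6LU/m^2$. This vector determines $\lambda$,
  because $p\nmid y$. As there are $8m$ integral vectors for each value of~$m$,
  the total contribution is $O(LU\log p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-quotient}}

We may assume that $p$ is large and, after cutting $I$ into at most four
pieces, that $N\leq p/3$. We may also assume that $N\geq p^{3/4+3/(4k+2)}$,
since the bound is trivial otherwise. We set
\[
  V=\lceil p^{3/(4k+2)}\rceil,\quad\quad U=\lfloor N/(2dV)\rfloor,
\]
so that $2dV<p$, $U\geq 2$ and $U\asymp N/V$. Let $f(n)=e_p(ag^n/n^d)$ if
$n\in I$ and $p\nmid n$, and $f(n)=0$ otherwise. Let $S=\sum f(n)$.

Let $1\leq t\leq 2dV$. In the identity
\[
  US=\sum_{x\in\Zz}\sum_{0\leq j<U}f(x+jt),
\]
at most $2N$ values of $x$ contribute. By the Cauchy--Schwarz inequality, we
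obtain van der Corput's bound
\[
  |S|^2\leq\frac{2N}{U}\sum_{|u|<U}\Bigl(1-\frac{|u|}{U}\Bigr)
  \sum_{x\in\Zz}f(x)\overline{f(x+ut)}.
\]
We take $t=v'-v$ with $v\in\sV_1$ and $v'\in\sV_2$, replace $x$ by $x+uv$, and
average over $v$ and~$v'$. After separating the term $u=0$, we get
\begin{equation}\label{eq-vdc}
  |S|^2\leq\frac{2N^2}{U}+\frac{2N}{UV^2}\sum_{0<|u|<U}\sum_{x\in J}
  \Bigl|\sum_{v\in\sV_1}f(x+uv)\Bigr|\,\Bigl|\sum_{v\in\sV_2}f(x+uv)\Bigr|,
\end{equation}
where $J$ is the interval of $3N\leq p$ integers at distance at most $N$
from~$I$.

For given $x$ and $u$, the integers $v\in[0,2dV]$ with $x+uv\in I$ form an
interval. The Fourier transform of its characteristic function is bounded by
$\min(3dV,\|\theta\|^{-1})$, where $\|\theta\|$ is the distance to the nearest
integer. This majorant does not depend on $(x,u)$, and its integral over
$\Rr/\Zz$ is $O(\log p)$. We apply Fourier inversion in both inner sums
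of~(\ref{eq-vdc}), and use~(\ref{eq-window}). It follows that there exist real
numbers $\theta_1$ and $\theta_2$ such that, with $\alpha_v=e(\theta_iv)$ for
$v\in\sV_i$, we have
\[
  |S|^2\ll\frac{N^2}{U}+\frac{N(\log p)^2}{UV^2}\sum_z\rho(z)|W_1(z)W_2(z)|.
\]

By H\"older's inequality, the sum over $z$ is at most
\[
  \Bigl(\sum_z\rho(z)\Bigr)^{1-1/k}\Bigl(\sum_z\rho(z)^2\Bigr)^{1/(2k)}
  \Bigl(\sum_z|W_1(z)W_2(z)|^{2k}\Bigr)^{1/(2k)}.
\]
The first sum is $O(NU)$, and the second is $O(NU\log p)$ by
Lemma~\ref{lm-energy}. Since $V^{2k+1}\geq p^{3/2}$, and hence also
$V^{k+1}\geq p^{1/2}$, the third is $O(p^{3/2}V^{4k+1})$ by
Proposition~\ref{pr-moment}. Therefore
\[
  \frac{|S|^2}{N^2}\ll\frac{1}{U}
  +(\log p)^3\Bigl(\frac{p^{3/2}V}{NU}\Bigr)^{1/(2k)}
  \ll\frac{V}{N}+(\log p)^3\Bigl(\frac{p^{3/2}V^2}{N^2}\Bigr)^{1/(2k)}.
\]
The term $V/N$ is smaller than the last one, and $V^2\ll p^{3/(2k+1)}$. This
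proves the theorem.\qed

\subsection{Final remarks}

(1) If $g$ has small order $T$, the range can be extended. Only the values
$h\in\langle g\rangle$ occur in~(\ref{eq-window}). If we restrict the moment to
these, then the argument of the second case of Proposition~\ref{pr-moment}
gives $\Sigma(\bv)\ll pT$ whenever the support is non-empty. The moment is thus
$O(p^2TV^{2k}+pTV^{4k})$, and with $V=\lceil p^{1/(2k)}\rceil$ we obtain a
power saving for $N\geq(pT)^{1/2}p^{\varepsilon}$.

(2) The homogeneity of $n^{-d}$ is essential in~(\ref{eq-window}). For a
general rational function $R$, the function $v\mapsto R(x+uv)g^{x+uv}$ depends
on four parameters, and square-root cancellation in all of them only recovers
the trivial bound at $N=p$.

\section*{Appendix: sheaves which are lisse on the affine line}

We complete the proof of Lemma~\ref{lm-products} when $\sF$ is lisse on $\Aa^1$
and $p$ is large in terms of~$c$. The argument is a form of the
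Goursat--Kolchin--Ribet method of Katz~\cite[\S 1.8]{esde}, in which the
constituents of the adjoint representation take the place of the singularities.
Let $\pi$ be the geometric fundamental group of $\Aa^1$, let $G$ be the
geometric monodromy group of $\sF$, and let $\mathfrak{g}$ be its Lie algebra.
By Deligne's results~\cite[1.3.9, 3.4.1]{weil2}, the Lie algebra of the
geometric monodromy group of a pure lisse sheaf is semisimple.

We first check that $\mathfrak{g}\neq 0$. Otherwise $G$ is finite, and by
Jordan's theorem it has an abelian normal subgroup of index less than~$p$. The
group $\pi$ has no non-trivial finite quotient of order prime to~$p$. So $G$ is
an abelian $p$-group, and $\sF$ has rank one. A character of $\pi$ of order
$p^r$ with $r\geq 2$ has Swan conductor at least $p>c$. Hence $|G|\leq p$, and
$\sF$ is polynomial by Artin--Schreier theory, contrary to our assumption.

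Let $\mathfrak{a}$ be an irreducible subrepresentation of $\pi$ in
$\mathfrak{g}\subset\End(\sF)$. It is stable under $G$, hence is an ideal, and
so has dimension at least~$3$. We view it as a lisse sheaf on $\Aa^1$ over
$\overline{\Ff}_p$; its Swan conductor at infinity is at most $c^3$. Its Fourier
transform $\widehat{\mathfrak{a}}$ is then an irreducible middle extension
whose generic rank $m$ satisfies $1\leq m\leq c^3<p$
(see~\cite[\S 7.3]{esde}). If $t\in\Ff_p$ satisfies
$[+t]^*\mathfrak{a}\simeq\mathfrak{a}$, then
$\widehat{\mathfrak{a}}\otimes\sL_{\psi(tX)}\simeq\widehat{\mathfrak{a}}$.
Taking determinants, we see that $\sL_{\psi(mtX)}$ is trivial, so that $t=0$.

Define $\sD$ to be the set of $t\in\Ff_p$ such that
$[+t]^*\mathfrak{a}\simeq\mathfrak{a}'$ for some irreducible subrepresentations
$\mathfrak{a}$ and $\mathfrak{a}'$ of~$\mathfrak{g}$. It is symmetric and
contains~$0$. There are at most $c^2$ isomorphism classes of such
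subrepresentations, and we have just seen that each pair of classes gives at
most one~$t$. Thus $|\sD|\leq c^4$.

Suppose now that $t_i-t_j\notin\sD$ for all $j\neq i$. Let $\mathfrak{h}$ be
the Lie algebra of the geometric monodromy group of
\[
  \sL_{\psi(bX)}\oplus\sF_1\oplus\cdots\oplus\sF_{2k}.
\]
It is a semisimple representation of~$\pi$. It acts by zero on the first
summand, and its image in $\End(\sF_j)$ is isomorphic, as a representation
of~$\pi$, to $[+t_j]^*\mathfrak{g}$. Choose an irreducible subrepresentation
$\mathfrak{b}\subset\mathfrak{h}$ with non-zero image in $\End(\sF_i)$. If it
also had non-zero image in $\End(\sF_j)$ for some $j\neq i$, we would get
\[
  [+t_i]^*\mathfrak{a}\simeq\mathfrak{b}\simeq[+t_j]^*\mathfrak{a}'
\]
for some $\mathfrak{a}$ and $\mathfrak{a}'$, and hence $t_i-t_j\in\sD$. So
$\mathfrak{b}$ acts by zero on all factors of $\sG$ except~$\sF_i$. The vectors
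of $\sF_i$ annihilated by $\mathfrak{b}$ form a proper subrepresentation, which
is zero. Consequently no non-zero vector of $\sG$ is annihilated
by~$\mathfrak{b}$. Since $\pi$-invariant vectors are annihilated by all
of~$\mathfrak{h}$, this finishes the proof.\qed

\end{document}
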